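\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\eps}{\varepsilon}

\title{A universal solution of multi-component soliton systems
and the Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We fix one solution of the usual $r$-component KP hierarchy, given by an
explicit algebraic initial value, and continue it analytically in Miwa
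variables. Every solution of the Schlesinger system of rank $r$ with
diagonalizable non-resonant residues is a restriction of a branch of this
one solution. The remaining solutions, and all solutions of the
Jimbo-Miwa-Ueno equations, are limits along a branch. For $r=2$, a single
solution of the nonlinear Schr\"odinger hierarchy thus yields the general
solutions of the second to the sixth Painlev\'e equations, and no
extension of the hierarchy is needed.
\end{abstract}

\section{Introduction}
This paper is concerned with the passage from soliton systems to
monodromy preserving deformations. M.~Murata (\cite{Mu}) derived the
$2\times2$ Schlesinger system and the sixth Painlev\'e equation by adding
new time variables to the two-component KP hierarchy. Our purpose is to
show that the usual hierarchy is enough, in every rank, and that the
solutions of the deformation equations all come from one and the same
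solution of it.

We first recall the two theories and the known links between them, and
then describe our results. In Section~\ref{sec:kp} we define the solution
and determine its analytic continuation. In Section~\ref{sec:sch} we prove
a theorem on the braid action on monodromy data and deduce the reduction
to the Schlesinger system and $\mathrm{P_{VI}}$. In
Section~\ref{sec:other} we treat irregular and logarithmic singular
points, and with them $\mathrm{P_{V}}$, $\mathrm{P_{IV}}$,
$\mathrm{P_{III}}$ and $\mathrm{P_{II}}$.

\subsection{Painlev\'e equations}
L.~Schlesinger (\cite{S}) showed that the $r\times r$ system
\begin{equation}\label{eq:fuchs}
\partial_\lambda\Psi=\sum_{j=1}^{l}\frac{R_j}{\lambda-a_j}\Psi
\end{equation}
keeps its monodromy when the residues satisfy
\begin{equation}\label{eq:sch}
\frac{\partial R_j}{\partial a_k}=\frac{[R_k,R_j]}{a_k-a_j}\quad(k\ne j),
\qquad \sum_{k=1}^l\frac{\partial R_j}{\partial a_k}=0 .
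\end{equation}
The case $r=2$, $l=3$ gives $\mathrm{P_{VI}}$. M.~Jimbo, T.~Miwa and
K.~Ueno (\cite{JMU}) extended the theory to poles of higher order whose
leading coefficients have distinct eigenvalues. If we list the orders of
the poles, the $2\times2$ systems of \cite{JM} for $\mathrm{P_{VI}}$,
$\mathrm{P_{V}}$, $\mathrm{P_{IV}}$, $\mathrm{P_{III}}$, $\mathrm{P_{II}}$
have the types $(1,1,1,1)$, $(1,1,2)$, $(1,3)$, $(2,2)$, $(4)$. Analytic
continuation of a solution acts on its monodromy data by braids; see
B.~Dubrovin and M.~Mazzocco (\cite{DM}). A solution has only countably
many branches, so this action alone never reaches the general solution.

\subsection{Soliton systems}
In M.~Sato's theory (\cite{Sa}), a solution of the multi-component KP
hierarchy is a series $W=I+\sum_{k\ge1}w_k\lambda^{-k}$ depending on times
$t_k$, and it is determined by its value at $t=0$. G.~Segal and G.~Wilson
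(\cite{SW}) gave the analytic form of this construction. T.~Miwa
(\cite{Mi}) introduced the substitution
\begin{equation}\label{eq:miwa}
t_k=-\frac1k\sum_{j=1}^n\theta_j\,p_j^{-k}\qquad(k\ge1),
\end{equation}
which restricts a solution to a finite-dimensional family of times. We
call $p_j$ a Miwa point and $\theta_j$ its weight.

\subsection{Relations between soliton systems and Painlev\'e equations}
Jimbo and Miwa (\cite{JM2}) reduced the nonlinear Schr\"odinger equation,
with its Lax pair, to $\mathrm{P_{IV}}$. For $\mathrm{P_{VI}}$ other
systems have been used. F.~Nijhoff, A.~Hone and N.~Joshi (\cite{NHJ})
started from a Schwarzian equation that generates the KdV hierarchy,
S.~Kakei and T.~Kikuchi (\cite{KK}) from a $\mathfrak{gl}_3$ hierarchy, and
K.~Fuji and T.~Suzuki (\cite{FS}) from a Drinfel'd-Sokolov hierarchy.
Murata (\cite{Mu}) made the poles $a_j$ into additional times. T.~Tsuda
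(\cite{T}) applied a substitution like (\ref{eq:miwa}) to the UC
hierarchy, another extension of KP. He obtained the Schlesinger systems in
which all residues but two have spectral type $(r-1,1)$.

These works derive equations, and one may ask which solutions they reach.
The residues in \cite{Mu} are given by series in $\lambda^{-1}$ evaluated
at the poles. When the gauge operator converges there, the monodromy is
abelian (Remark~\ref{rem:abelian}).

General solutions have been related to hierarchies of Toda type by
P.~Gavrylenko and A.~Marshakov (\cite{GM}). They have been expressed by
Fredholm determinants of Segal-Wilson type by Gavrylenko and O.~Lisovyy
(\cite{GL}), and by the same authors with M.~Cafasso (\cite{CGL}). In
these constructions the point of the Grassmannian, or the kernel, is built
from the monodromy data, so it changes with the solution to be
represented.

\subsection{Results}
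Let $\Pi$ be the $r\times r$ matrix with all entries $1/r$. We consider
the solution $W$ of the $(1,\dots,1)$-reduced $r$-component KP hierarchy
with the initial value
\begin{equation}\label{eq:seed}
W_*(\lambda)=\left(\frac{\lambda-1}{\lambda+1}\right)^{X},\qquad
X=\frac14\left(\Pi-\frac1r I\right).
\end{equation}
It has no free parameter. For $r=2$ it solves the nonlinear Schr\"odinger
hierarchy. We substitute (\ref{eq:miwa}), or a confluent form of it,
continue $W$ in the Miwa points, and finally let some of the points merge
in pairs. We obtain the following.
\begin{enumerate}
\item Every solution of (\ref{eq:sch}) with diagonalizable non-resonant
residues is exactly such a restriction of $W$. The number of poles, the
exponents and their multiplicities are arbitrary (Theorem~\ref{thm:main}
and Corollary~\ref{cor:sch}).
\item For given exponents, finitely many paths of continuation serve for
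all solutions. The weights of the merged points play the role of the
constants of integration (Proposition~\ref{prop:finite}).
\item Every other solution of (\ref{eq:sch}), and every solution of the
Jimbo-Miwa-Ueno equations, is a limit of such restrictions along one
branch (Theorem~\ref{thm:limit}).
\end{enumerate}
The additional flows of \cite{Mu} appear as the motions of Miwa points
(Proposition~\ref{prop:cont}).

The key is Theorem~\ref{thm:stable}. Any two sets of monodromy data with
the same exponents are related by a braid, once suitable cancelling pairs
of poles have been added. The possible obstruction lies in the Schur
multiplier of the abstract group $SL_r(\mathbb C)$, and we show that it
vanishes.

\subsection{Remarks}
Several ideas are borrowed. For finite groups, the classification of braid
orbits by a quotient of the Schur multiplier goes back to J.~Conway and
R.~Parker; see \cite{FV,Sam}. The group $\Gamma$ of Section~\ref{sec:sch}
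is a version of the adjoint group of a quandle (\cite{E,No}), and we
compute it by theorems of R.~Steinberg (\cite{St}). Conjugating a
cancelling pair by carrying it around another point is a device from the
theory of anyons (\cite{OP}). The recovery of Stokes matrices from the
monodromy of merging poles is studied in \cite{Gl,Kl}. In our unfolding
the irregular point itself stays in place.

We do not treat ramified irregular points, so $\mathrm{P_I}$ and the
degenerate cases of $\mathrm{P_{III}}$ are not covered. The bound on the
number of Miwa points in Proposition~\ref{prop:finite} is not explicit.

\section{The multi-component KP hierarchy in Miwa variables}
\label{sec:kp}
In this section we define the solution $W$ and describe all its branches
by a Riemann-Hilbert problem. We then study what happens when two Miwa
points meet.

\subsection{Sato equation}
Let $G=SL_r(\mathbb C)$, $r\ge2$. Let $H$ be its diagonal subgroup and
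$\h$ the space of traceless diagonal matrices. We put
$\xi(\lambda)=\sum_{k\ge0}t_k\lambda^k$ with $t_k\in\h$, and write
$\partial_{k,h}$ for the derivative with respect to $t_k$ in the direction
$h\in\h$. The hierarchy is given by the Sato equation
\begin{equation}\label{eq:sato}
\partial_{k,h}W=\left(Wh\lambda^kW^{-1}\right)_+W-Wh\lambda^k ,
\end{equation}
where $(\ )_+$ is the polynomial part. The time $t_0$ only conjugates $W$
by $e^{t_0}$. The function $W_*$ in (\ref{eq:seed}) is taken holomorphic
outside $[-1,1]$, with $W_*(\infty)=I$.

\begin{defn}
Let $\xi$ be holomorphic near the closed unit disc. We denote by
$W=W(\lambda;\xi)$ the $G$-valued holomorphic function on
$\mathbb P^1\setminus[-1,1]$ such that $W(\infty)=I$ and
$We^{\xi}W_*^{-1}$ extends holomorphically across $[-1,1]$.
\end{defn}

This is the Birkhoff factorization of $e^\xi W_*^{-1}$ on a circle of
radius greater than $1$. It is unique if it exists. It equals $W_*$ for
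$\xi=0$, and it exists when $\xi$ is close to a constant on that circle.
The matrix
\[
\partial_{k,h}(We^\xi)\,(We^\xi)^{-1}
=(\partial_{k,h}W)W^{-1}+Wh\lambda^kW^{-1}
\]
is holomorphic inside the circle. It is therefore the polynomial part of
the right-hand side, which proves (\ref{eq:sato}).

We choose $\nu\in\h$ and $K\in G$ with $X=K^{-1}\nu K$, and put
$M_*=e^{2\pi iX}$.

\begin{lem}\label{lem:gen}
The subgroup $H$ and the matrix $M_*$ generate $G$ as an abstract group.
\end{lem}

\begin{proof}
The tori $H$ and $M_*^{-1}HM_*$ generate a closed connected subgroup
(\cite[\S7.5]{H}). Its Lie algebra contains $\h$, so it is the sum of $\h$
and some root spaces. The matrices $M_*^{\pm1}$ are scalar multiples of
$I+(\pm i-1)\Pi$ and have no zero entry. Hence, for $j\ne k$, the linear
form
\[
h\mapsto(M_*^{-1}hM_*)_{jk}=\sum_m (M_*^{-1})_{jm}h_{mm}(M_*)_{mk}
\]
on diagonal matrices is not zero. It vanishes at $h=I$, so it is not zero
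on $\h$. Thus every root space occurs.
\end{proof}

We now restrict the times. For fixed weights
$\theta_1,\dots,\theta_n\in\h$ we put
\begin{equation}\label{eq:xi}
\xi(\lambda)=q_\infty(\lambda)+\sum_{j=1}^n\xi_j(\lambda-p_j),\qquad
\xi_j(z)=\theta_j\log z+q_j(z).
\end{equation}
Here $q_\infty\in\lambda\h[\lambda]$ and $q_j\in z^{-1}\h[z^{-1}]$ have
bounded degrees, and $-3\pi/2<\arg z<\pi/2$. Let $\mathcal B$ be the
manifold of all $(p,q)$ with the $p_j$ distinct and different from $\pm1$.
We call the subset $1<p_1<\dots<p_n$ the principal domain. There $\xi$ is
holomorphic near the unit disc, and the $t_k$ are its Taylor coefficients.
For $q=0$ they are given by (\ref{eq:miwa}). All analytic continuations
below are taken in the variables $(p,q)$. We define
\begin{equation}\label{eq:A}
\Psi=We^{\xi},\qquad
A=(\partial_\lambda W)W^{-1}+W(\partial_\lambda\xi)W^{-1}
=(\partial_\lambda\Psi)\Psi^{-1}.
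\end{equation}

\subsection{Riemann-Hilbert problem}
A \emph{letter} $x=[\theta,C]$ consists of a weight $\theta\in\h$ and a
frame $C\in G$, taken modulo left multiplication by $H$. We write
\[
\Lambda(x)=C^{-1}\theta C,\quad M(x)=e^{2\pi i\Lambda(x)},\quad
x^g=[\theta,Cg],\quad \bar x=[-\theta,C].
\]
For a word $\bx=x_1\cdots x_N$ we put $M(\bx)=M(x_1)\cdots M(x_N)$. A word
of the form $x\bar x$ is called a \emph{pair}. We put $x_*=[\nu,K]$, so
that $M(x_*)=M_*$.

Let $M(\bx)=e^{2\pi i\mu}$ with $\mu\in\h$. We attach the letter
$x_j=[\theta_j,C_j]$ and a polar part $q_j$ to a point $p_j$, where
$\operatorname{Re}p_1<\dots<\operatorname{Re}p_N$. We cut the plane along
the vertical rays going up from these points. If two real parts agree, we
tilt the cuts slightly.

\begin{defn}
The problem $\RH(\bx,\mu)$ asks for a $G$-valued holomorphic function
$\Psi$ on the cut plane with the following properties.
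\begin{itemize}
\item[(i)] Its continuation across the $j$-th cut from right to left is
$\Psi M(x_j)$.
\item[(ii)] $\Psi C_j^{-1}e^{-\xi_j(\lambda-p_j)}$ extends holomorphically
to $p_j$.
\item[(iii)] $\Psi e^{-q_\infty}\lambda^{-\mu}$, continued from the
direction $\arg\lambda=-\pi/2$, is holomorphic at $\infty$ with the value
$I$.
\end{itemize}
\end{defn}

A solution is unique by Liouville's theorem. When the points move, we drag
the cuts along and keep the letters. Suppose that a point with the letter
$x$ passes above its right neighbour with the letter $y$. The continuation
of $\Psi$ across the cut of $y$ from left to right is $\Psi M(y)^{-1}$.
Hence, when the cuts are made vertical again, the word changes by the
\emph{Hurwitz move}
\begin{equation}\label{eq:hur}
x\,y\ \longleftrightarrow\ y\,x^{M(y)} .
\end{equation}
We write $\sim$ for the equivalence generated by these moves. Two moves
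give each of
\begin{equation}\label{eq:pair}
y\,x\bar x\sim x\bar x\,y,\qquad
x\bar x\,y\sim y\,x^{M(y)}\bar x^{M(y)} .
\end{equation}
So a pair can pass any letter without any change. By going around $y$ it
has its frame multiplied by $M(y)^{\pm1}$, while $y$ is unchanged.

The conditions (i)--(iii) are gluing data of a holomorphic $G$-bundle on
$\mathbb P^1$, and a solution is a trivialization normalized at $\infty$.
We use the following theorem of B.~Malgrange (\cite[\S4]{Ma}). In a
connected holomorphic family of bundles on $\mathbb P^1$ with at least one
trivial member, the non-trivial members form a hypersurface or the empty
set. The normalized trivialization is holomorphic outside this set and
meromorphic along it.

\begin{prop}\label{prop:cont}
The coefficients $w_k$ of $W$ continue meromorphically from the principal
domain to the universal covering of $\mathcal B$. On each branch $\Psi$
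solves $\RH(\bx,\sum_j\theta_j)$, where $\bx$ is obtained from
\begin{equation}\label{eq:start}
\bar x_*\,x_*\,[\theta_1,I]\cdots[\theta_n,I]
\end{equation}
by the Hurwitz moves along the path. The first two letters in
$(\ref{eq:start})$ are attached to $-1$ and $1$, with zero polar parts.

Each branch satisfies $(\ref{eq:sato})$ with respect to the coefficients
of $q_\infty$. The matrix $A$ is rational, and
\begin{equation}\label{eq:lax}
\partial_\lambda\Psi=A\Psi,\qquad \partial_{p_j}\Psi=-A_j\Psi,
\end{equation}
where $A_j$ is the principal part of $A$ at $p_j$.
\end{prop}

\begin{proof}
On the principal domain, $W$ exists for small $q$ and large $p_1$. We
continue $We^\xi$ from the lower half plane to the cut plane. Near $p_j$
it is a holomorphic matrix times $e^{\xi_j}$. Near $\pm1$ it is a
holomorphic matrix times $W_*$, hence a holomorphic matrix times
$(\lambda\mp1)^{\pm X}$. So it solves the problem for (\ref{eq:start}).
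Dragging the cuts defines a holomorphic family of bundles over the
universal covering of $\mathcal B$, and Malgrange's theorem gives the
continuation.

The logarithmic derivatives of $\Psi$ are single-valued by (i). By (ii)
and (iii), $A$ is rational, and $(\partial_{p_j}\Psi)\Psi^{-1}+A_j$ is
entire and vanishes at $\infty$. In the same way,
$(\partial_{k,h}\Psi)\Psi^{-1}$ is entire and equals
$Wh\lambda^kW^{-1}+O(\lambda^{-1})$.
\end{proof}

For $r=2$ and $q_j=0$, the second equation in (\ref{eq:lax}) is the
traceless part of the additional flow of \cite{Mu}.

\begin{rem}\label{rem:abelian}
On the principal domain the monodromy matrices at all Miwa points are
diagonal, so the continuation cannot be avoided. The same observation
applies to the Fuchsian reduction in \cite{Mu}. There the wave function is
$W\Psi_0$, with $\Psi_0$ diagonal and singular at $0,1,a_j,\infty$.
Suppose that $W$ is holomorphic and invertible on $|\lambda|>\rho$ for
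some $\rho<\min(1,|a_j|)$, so that the series for the residues converge.
Then the monodromy along every loop in $|\lambda|>\rho$ is diagonal, and
these loops generate the fundamental group.
\end{rem}

\subsection{Merging of Miwa points}
\begin{lem}\label{lem:merge}
Suppose that $\bx$ contains some disjoint couples of adjacent letters
$x_j,x_{j+1}$ with $\Lambda(x_j)+\Lambda(x_{j+1})=0$ and $q_j=q_{j+1}=0$.
Let $\bx'$ be the word with these couples deleted. Suppose that
$\RH(\bx',\mu)$ is solvable for given values of its parameters. Then, for
$\lambda$ near $\infty$, the solution of $\RH(\bx,\mu)$ is holomorphic in
the parameters near the position where the two points of each couple
coincide. On the locus of coincidence it is the solution of
$\RH(\bx',\mu)$.
\end{lem}

\begin{proof}
Take a small disc containing $p_j$, $p_{j+1}$ and no other point. We have
$M(x_j)M(x_{j+1})=I$, so outside the disc the two cuts can be removed.
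Inside it, the conditions say that
\[
\Psi\cdot\left(\frac{\lambda-p_j}{\lambda-p_{j+1}}\right)^{-\Lambda(x_j)}
\]
is holomorphic. On the boundary of the disc the second factor is
single-valued and holomorphic in $(p_j,p_{j+1})$, and it equals $I$ for
$p_j=p_{j+1}$. So the family of bundles extends holomorphically over the
locus of coincidence, where it is the family for $\bx'$. Malgrange's
theorem gives the assertion.
\end{proof}

\section{The Schlesinger system and the sixth Painlev\'e equation}
\label{sec:sch}
In this section we show that the word (\ref{eq:start}) can be braided into
any prescribed word, up to couples that disappear on merging. We then
apply this to the Schlesinger system.

\subsection{Braids and cancelling pairs}
\begin{thm}\label{thm:stable}
Let $\bx$ and $\by$ be words with the same list of weights and with
$M(\bx)=M(\by)$. Then there are products of pairs $\bP$, $\bP'$ such that
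$\bx\,\bP\sim\by\,\bP'$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the monoid of words modulo (\ref{eq:hur}) and the
relations $x\bar x=1$. It is a group. The map $M\colon\Gamma\to G$ is a
homomorphism, and it is onto because the diagonalizable elements generate
$G$. Relation (\ref{eq:hur}) gives
\[
\gamma^{-1}x\gamma=x^{M(\gamma)}\qquad(\gamma\in\Gamma).
\]
Hence $Z=\ker M$ is central, and letters of equal weight are conjugate in
$\Gamma$. The hypotheses therefore imply
$\bx\by^{-1}\in Z\cap[\Gamma,\Gamma]$. We claim that this intersection is
trivial.

We recall three facts on the Steinberg group $\mathrm{St}$ of $G$
(\cite[Theorems 8 and 10, Lemma 37]{St}).
\begin{itemize}
\item[(a)] $\mathrm{St}\to G$ is the universal central extension of the
abstract group $G$.
\item[(b)] For each root $\alpha$ there are elements
$h_\alpha(u)\in\mathrm{St}$, $u\in\mathbb C^\times$, lying over $H$, such
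that $G$ is obtained from $\mathrm{St}$ by imposing the relations
$h_\alpha(u)h_\alpha(v)=h_\alpha(uv)$.
\item[(c)] In $\mathrm{St}$ we have
$h_\alpha(u)h_\alpha(v)h_\alpha(u)^{-1}=h_\alpha(u^2v)h_\alpha(u^2)^{-1}$.
\end{itemize}
By (a) there is a homomorphism $\phi\colon\mathrm{St}\to\Gamma$ over $G$.
Each $\phi(h_\alpha(u))$ is a central element times a letter $[\theta,I]$.
Two such letters commute by (\ref{eq:hur}), since $[\theta,I]^g=[\theta,I]$
for $g\in H$. Then (c) gives
\[
\phi(h_\alpha(v))\,\phi(h_\alpha(u^2))=\phi(h_\alpha(u^2v)).
\]
Every complex number is a square, so by (b) the map $\phi$ factors through
$G$. Thus $\Gamma=\phi(G)\times Z$ and $[\Gamma,\Gamma]\subset\phi(G)$,
which proves the claim.

It follows that $\bx=\by$ in $\Gamma$. In other words, $\bx$ is carried to
$\by$ by finitely many Hurwitz moves, insertions of pairs and deletions of
pairs. We place all the pairs to be inserted at the right end of $\bx$
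from the start. By the first relation in (\ref{eq:pair}), each can be
brought to its place when it is needed. Instead of deleting a pair, we
carry it to the right end in the same way.
\end{proof}

\subsection{Reduction}
\begin{thm}\label{thm:main}
Let $\by=[\theta_1,C_1]\cdots[\theta_l,C_l]$ be any word with
$M(\by)=e^{2\pi i\mu}$. Suppose that $\RH(\by,\mu)$ is solvable for the
points $a_j^0\ne\pm1$ and the polar parts $q^0$. Then there are a number
$n$, weights for $n$ Miwa points, and a path in $\mathcal B$ starting in
the principal domain and tending to a boundary point, with the following
properties.
\begin{enumerate}
\item At the boundary point, $l$ of the Miwa points are at
$a_1^0,\dots,a_l^0$, with the weights $\theta_1,\dots,\theta_l$, and the
polar parts at these points and at $\infty$ are $q^0$. Of the other Miwa
points, one is at $1$, one is at $-1$, and the rest coincide two by two.
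Their polar parts are zero.
\item The branch of $W$ obtained along the path is holomorphic at the
boundary point.
\item On the locus where these coincidences hold, $We^\xi$ is the solution
of $\RH(\by,\mu)$ for all $(a,q)$ near $(a^0,q^0)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first adjust the exponent at infinity. Let $Q\in G$ permute the
diagonal entries cyclically under conjugation. The map
$\kappa\mapsto\kappa-Q\kappa Q^{-1}$ is invertible on $\h$, so we can
solve $\kappa-Q\kappa Q^{-1}=\mu-\sum_j\theta_j$. We put
\[
\by'=\by\,[\kappa,I]\,[-Q\kappa Q^{-1},Q].
\]
The two new letters have $\Lambda=\kappa$ and $\Lambda=-\kappa$, and the
weights of $\by'$ add up to $\mu$. Let $\bx$ be the word with the same
weights as $\by'$ and all frames $I$. Then $M(\bx)=e^{2\pi i\mu}=M(\by')$.
By Theorem~\ref{thm:stable} we have $\bx\bP\sim\by'\bP'$.

Next we produce the pairs. Let $\bP_0$ be the word $\bP\,x_*\bar x_*$ with
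all frames replaced by $I$. By Lemma~\ref{lem:gen}, each frame occurring in
$\bP\,x_*\bar x_*$ is a product of factors $M_*^{\pm1}$ and
$e^{2\pi ih}$ with $h\in\h$. Let $\bP_1$ be the product of the pairs
$[h,I][-h,I]$ over the finitely many $h$ that occur. The word
\[
\bar x_*x_*\ \bx\ \bP_0\ \bP_1
\]
has the form (\ref{eq:start}), with total weight $\mu$. We take it to
define $n$ and the weights.

Using (\ref{eq:pair}), we carry each pair of $\bP_0$ around the letter
$x_*$ at $\lambda=1$ and around the letters $[h,I]$ of $\bP_1$, in the
order prescribed by its frame. Nothing else changes. We thus obtain the
first step of
\begin{align*}
\bar x_*x_*\ \bx\ \bP_0\ \bP_1
&\sim\bar x_*x_*\ \bx\,\bP\ x_*\bar x_*\ \bP_1\\
&\sim\bar x_*x_*\ \by'\bP'\ x_*\bar x_*\ \bP_1\\
&\sim(\bar x_*x_*)(\bar x_*x_*)\ \by'\,\bP'\,\bP_1 .
\end{align*}
In the last step the pair $x_*\bar x_*$ is carried between $-1$ and $1$.
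The first and the fourth letters of the last word are those attached to
$-1$ and $1$.

These two letters are never exchanged with each other. So every move can
be realized by moving a Miwa point while $\pm1$ stay fixed, and we get a
path in $\mathcal B$. Outside $\by$, the last word consists of adjacent
couples with opposite $\Lambda$. We bring the points of $\by$ to $a^0$,
passing above these couples when necessary, which changes no letter. We
give the polar parts their required values and let each couple merge. The
assertions now follow from Proposition~\ref{prop:cont} and
Lemma~\ref{lem:merge}.
\end{proof}

We call a matrix non-resonant if no two of its eigenvalues differ by a
non-zero integer. In (\ref{eq:fuchs}) the traces are removed by a scalar
factor, and an affine change of $\lambda$ moves the poles away from
$\pm1$. We assume that this has been done.

\begin{cor}\label{cor:sch}
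Let $R_1,\dots,R_l$ be a local solution of $(\ref{eq:sch})$. Suppose that
the $R_j$ are diagonalizable and non-resonant, and that the constant
matrix $\mu=\sum_jR_j$ is diagonal and non-resonant. Then, on a locus as
in Theorem~$\ref{thm:main}$ with $q=0$, a branch of the solution $W$ with
the initial value $(\ref{eq:seed})$ satisfies
\[
(\partial_\lambda W)W^{-1}+W(\partial_\lambda\xi)W^{-1}
=\sum_{j=1}^l\frac{R_j(a)}{\lambda-a_j}.
\]
\end{cor}

\begin{proof}
At a point $a^0$, non-resonance gives a solution of (\ref{eq:fuchs})
satisfying (i)--(iii) for some word $\by$. By (\ref{eq:sch}) it extends to
a common solution of (\ref{eq:fuchs}) and
$\partial_{a_j}\Psi=-R_j(\lambda-a_j)^{-1}\Psi$. The coefficients of the
latter equations vanish at $\lambda=\infty$, so (iii) persists. The
equations in $a$ satisfied by $\Psi(a_j+z;a)$ are holomorphic at $z=0$, so
(i) and (ii) persist with the same frames. We apply
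Theorem~\ref{thm:main}.
\end{proof}

For $r=2$ and $l=3$, this gives the general solution of $\mathrm{P_{VI}}$,
with its $2\times2$ Lax pair (\ref{eq:lax}), from the usual nonlinear
Schr\"odinger hierarchy.

The path in Theorem~\ref{thm:main} was chosen separately for each $\by$.
In fact finitely many paths are enough. Fix $\theta_1,\dots,\theta_l$,
$\mu$ and $a^0$. Let $\mathcal R\subset(H\backslash G)^l$ be the algebraic
set of words $\by$ with these weights and with $M(\by)=e^{2\pi i\mu}$.

\begin{prop}\label{prop:finite}
There are finitely many paths of Miwa points such that every
$\by\in\mathcal R$ is reached along one of them, for suitable weights. In
particular $n$ is bounded on $\mathcal R$. For each irreducible component
of $\mathcal R$, a single path reaches a dense Zariski open subset.
\end{prop}

\begin{proof}
In the construction above, each weight is, up to sign, either one of the
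fixed matrices $0,\nu,\theta_j,\kappa,Q\kappa Q^{-1}$ or one of some
further matrices $h_1,\dots,h_m$, which we regard as parameters. By a
pattern we mean this assignment, together with the sequence of moves and
the list of couples to be merged. There are countably many patterns.

For a given pattern, the final frames are regular functions of
$(e^{2\pi ih_1},\dots,e^{2\pi ih_m})\in H^m$. The requirement that the
couples be of the form needed for merging is a closed condition on $H^m$.
By Chevalley's theorem, the set of words reached by the pattern is
constructible.

These sets cover $\mathcal R$. An irreducible complex variety is not a
countable union of proper closed subvarieties. So on each irreducible
closed subset of $\mathcal R$, one of the sets contains a dense open
subset. Induction on the dimension gives a finite subcover.
\end{proof}

\section{Irregular singular points and the other Painlev\'e equations}
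\label{sec:other}
A solution of $\RH(\by,\mu)$ has trivial Stokes matrices and no
logarithms. In this section we produce both by letting further Miwa points
run into the poles.

\begin{defn}
Let $A^\circ(\lambda;s)$ be a traceless rational matrix, holomorphic in a
parameter $s$, with distinct finite poles $a_j(s)\ne\pm1$. Let $\Psi^\circ$
be a $G$-valued solution of $\partial_\lambda\Psi^\circ=A^\circ\Psi^\circ$.
We call the family \emph{admissible} if each $a_j$, and $\infty$, is of one
of the following kinds in the coordinate $z=\lambda-a_j$ or $z=1/\lambda$.
\begin{itemize}
\item[(F)] $\Psi^\circ=F(z;s)z^{\theta}z^{N}C$, where $F$ is holomorphic
and $G$-valued, and $\theta\in\h$, $N$, $C$ do not depend on $s$. If
$N\ne0$, the point is called logarithmic. In that case the real parts of
the entries of $\theta$ are non-increasing, $N$ is strictly upper
triangular, and $N_{ik}=0$ unless $\theta_{ii}-\theta_{kk}$ is an integer.
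\item[(I)] There is a formal solution $\hat F(z;s)z^\theta e^{q(z;s)}$ with
$\hat F\in SL_r(\mathbb C[[z]])$, and the leading coefficient of
$q\in z^{-1}\h[z^{-1}]$ has distinct eigenvalues. The exponent $\theta$,
the Stokes matrices and the connection matrix do not depend on $s$.
\end{itemize}
At $\infty$ we require $N=0$ and $F(0;s)=I$, or else $\hat F(0;s)=I$.
\end{defn}

Condition (F) is the Levelt normal form at an arbitrary simple pole. Every
solution of the equations of \cite{JMU} gives an admissible family after
the trace is removed. So does every solution of (\ref{eq:sch}), with no
condition on the residues. If $\infty$ is logarithmic, we first make it an
ordinary point by a M\"obius transformation and a gauge transformation
independent of $\lambda$. In particular, the systems of \cite{JM} for
$\mathrm{P_{II}},\dots,\mathrm{P_{VI}}$ are covered for all values of
their parameters.

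\begin{thm}\label{thm:limit}
Let $A^\circ$ be an admissible family and $s^0$ a point. There is a branch
of $W$, restricted to a locus as in Theorem~$\ref{thm:main}$, with the
following property. The Miwa points that are not merged are the $a_j(s)$
and finitely many points at $|z|=\eps$ near the irregular and logarithmic
poles. The polar parts are those of $A^\circ$. The matrix $(\ref{eq:A})$
satisfies
\[
\lim_{\eps\to+0}A=A^\circ(\lambda;s),
\]
uniformly for $s$ near $s^0$ and for $\lambda$ in compact sets free of
poles.
\end{thm}

We prove this in three steps. First we modify $\Psi^\circ$ in a small disc
$|z|<\rho$ around each irregular or logarithmic pole. The result is a
multivalued function $\tilde\Psi$ which has the singularities allowed in
(ii) and (iii) and is nearly holomorphic. Then we correct it. All
estimates are uniform for $s$ near $s^0$. We fix $\kappa\in\h$ such that
$e^{2\pi i\kappa}$ has distinct eigenvalues. We also fix a smooth function
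$\beta(|z|)$ equal to $1$ for $|z|\le\rho/2$ and to $0$ near $|z|=\rho$.

We shall use the following fact. If $d\in H$ has distinct eigenvalues and
$S$ is unipotent triangular, then $dS$ is diagonalized by a unipotent
matrix $D$, triangular for the same order. That is,
\begin{equation}\label{eq:lang}
S=d^{-1}D^{-1}dD .
\end{equation}

\subsection{Irregular points}
In this subsection $\xi=\theta\log z+q(z)$ is the local exponent. We
recall the standard description of such a point (\cite[\S\S2--3]{JMU}).
The punctured disc is covered by an even number of sectors, and
consecutive sectors overlap in narrow sectors $V_k$. On the $k$-th sector
$\Psi^\circ=F_ke^{\xi}C_k$, where $F_k$ is holomorphic and asymptotic to
$\hat F$, and $C_k$ is constant. On $V_k$ we have
\[
F_ke^\xi=F_{k+1}e^\xi S_k .
\]
The real parts of the entries of $q$ are strictly ordered on $V_k$, and
$S_k$ lies in the corresponding unipotent triangular group $\mathcal N_k$.
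For some $c>0$,
\begin{equation}\label{eq:decay}
e^{\xi}\eta\,e^{-\xi}=O\bigl(|\eta|\,e^{-c/|z|}\bigr)
\qquad(\eta\in\operatorname{Lie}\mathcal N_k,\ z\in V_k).
\end{equation}

Let $b_k$ be the point on the bisector of $V_k$ with $|b_k|=\eps$. We put
\[
\kappa_k=(-1)^k\kappa,\qquad E(z)=\prod_k(1-b_k/z)^{\kappa_k}.
\]
The function $E$ is holomorphic outside the segments $[0,b_k]$ and depends
only on $z/\eps$. It equals $I+O(\eps/|z|)$ for $|z|\ge2\eps$. Since
$\sum_k\kappa_k=0$, each of its branches is holomorphic and invertible at
$z=0$.

We work in one sector $V_k$, with the coordinate $\zeta=z/b_k$. The $k$-th
sector lies on the side $\operatorname{Im}\zeta<0$. Let
$d=e^{2\pi i\kappa_k}$, and take $D\in\mathcal N_k$ from (\ref{eq:lang})
with $S=S_k$. For real $f,g$ we put
\[
L(f,g)=d^{-1}D^{-f}dD^{g}\in\mathcal N_k .
\]
Thus $L(0,0)=I$, $L(1,1)=S_k$ and $L(0,1)=D$. We choose three cut-off
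functions.
\begin{itemize}
\item $\chi(\arg\zeta)$ is smooth. It equals $0$ near the lower edge of
$V_k$ and $1$ near the upper edge.
\item $\psi(\zeta)$ is smooth, with compact support in
$V_k\cap\{|\zeta|<2\}$. It equals $1$ on a disc $|\zeta-1|<\delta$.
\item $\chi_1$ equals $\chi$ for $|\zeta|\ge1+\delta/2$. For $|\zeta|\le1$
it equals $0$ below the real axis and $1$ above it. In between, it is
interpolated by a smooth function of $|\zeta|$.
\end{itemize}
With $f=(1-\psi)\chi_1$ we define
\[
U_0=L(\chi,\chi),\qquad U=L(f,f+\psi).
\]
Then $U$ is smooth outside the slit $0<\zeta<1$. It equals $U_0$ for
$|\zeta|\ge2$ and near the edges, and it equals $D$ near $\zeta=1$. Below
the slit $U=D^\psi$, and above it $U=d^{-1}D^{\psi-1}dD$. The boundary
values of $E$ from above and below satisfy $E_+=E_-d$. Therefore
\begin{equation}\label{eq:jump}
(EU)_+=(EU)_-\,D^{-1}dD ,
\end{equation}
and the jump is constant.

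Let $F^\sharp=F_ke^\xi U_0^{-1}e^{-\xi}$ on $V_k$, and let $F^\sharp=F_k$
on the part of the $k$-th sector outside the overlaps. This function is
smooth and single-valued on the punctured disc, and it tends to
$\hat F(0)$ as $z\to0$. On $V_k$ we have
$\Psi^\circ=F^\sharp e^\xi U_0C_k$. We define
\[
\tilde\Psi=F^\sharp e^{\xi}EU\,C_k\quad\text{on }V_k,\qquad
\tilde\Psi=F_ke^{\xi}E\,C_k\quad\text{outside the overlaps}.
\]
For $|z|\ge\rho/2$ we replace $E$ by $\exp(\beta\log E)$, so that
$\tilde\Psi=\Psi^\circ$ near $|z|=\rho$.

By (\ref{eq:jump}), $\tilde\Psi$ continues across the slits to a smooth
multivalued function with constant monodromy. Near $b_k$ it is a smooth
matrix times $(z-b_k)^{\kappa_k}DC_k$. Near $0$ the matrix $U$ is locally
constant outside the slits. So there $\tilde\Psi$ is the product of a
single-valued matrix tending to $\hat F(0)$, the matrix $e^\xi$, and a
constant. All these constants are independent of $\eps$ and $s$.

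It remains to estimate $\omega=(\bar\partial\tilde\Psi)\tilde\Psi^{-1}$.
For $|z|\le\rho/2$ it vanishes outside the overlaps. On $V_k$, the
equation $\bar\partial\Psi^\circ=0$ gives
\[
\omega=F^\sharp e^{\xi}
\left\{E(\bar\partial U)U^{-1}E^{-1}-(\bar\partial U_0)U_0^{-1}\right\}
e^{-\xi}(F^\sharp)^{-1}.
\]
The term in braces lies in $\operatorname{Lie}\mathcal N_k$, and we claim
that it is $O(\eps/|z|^2)$. For $|z|\ge2\eps$ this follows from $U=U_0$,
$\bar\partial U_0=O(1/|z|)$ and the estimate for $E$. For $|z|\le2\eps$
both of its terms are $O(1/|z|)$, because $E^{\pm1}$ is bounded on the
support of $\bar\partial U$. By (\ref{eq:decay}) we get $\omega=O(\eps)$.
The same bound holds for $\rho/2\le|z|\le\rho$, where $\log E=O(\eps)$.

\subsection{Logarithmic points}
Let $\Phi(z)=z^\theta z^N$. Its monodromy is
$e^{2\pi i\theta}e^{2\pi iN}$. We take $D$ from (\ref{eq:lang}) with
$d=e^{2\pi i\kappa}$ and $S=e^{2\pi iN}$. The word
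$[\theta-\kappa,I]\,[\kappa,D]$ then has the same total monodromy as
$\Phi$. We attach its letters to $z=0$ and $z=1$.

There is an upper triangular matrix $Z(z)$ satisfying (i) and (ii) for
this word, with $Z\Phi^{-1}=I+O(1/z)$ at infinity. Indeed, all gluing
matrices are upper triangular, and the diagonal part of the problem is
solved by $z^{\theta-\kappa}(z-1)^\kappa$. The entries above the diagonal
are then found one after another, because
$H^1(\mathbb P^1,\mathcal O)=0$.

The matrix $R=z^\theta\eps^Nz^{-\theta}$ is unipotent and polynomial in
$z$ and $\log\eps$. We put $Z_\eps(z)=R\,\eps^\theta Z(z/\eps)$. It has the
same letters as $Z$, attached to $0$ and $\eps$. Since
$\Phi(z/\eps)=\eps^{-\theta}R^{-1}\Phi(z)$, for $\rho/4\le|z|\le2\rho$ we
have
\[
Z_\eps\Phi^{-1}
=R\,\eps^{\theta}\bigl(I+O(\eps/z)\bigr)\eps^{-\theta}R^{-1}
=I+O\bigl(\eps|\log\eps|^{2r}\bigr).
\]
Here we used that the term $O(\eps/z)$ is upper triangular and that
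$|\eps^{\theta_{ii}-\theta_{kk}}|\le1$ for $i<k$. We define
\[
\tilde\Psi=F\exp\left((\beta-1)\log(Z_\eps\Phi^{-1})\right)Z_\eps\,C ,
\]
where the exponential is $I$ for $|z|\le\rho/2$. Then
$\tilde\Psi=\Psi^\circ$ near $|z|=\rho$, and
$\omega=O(\eps|\log\eps|^{2r})$.

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~$\ref{thm:limit}$]
We put $\tilde\Psi=\Psi^\circ$ outside the discs considered above. The
form $\omega=(\bar\partial\tilde\Psi)\tilde\Psi^{-1}$ is single-valued and
traceless. We write it as $\omega_0\,d\bar\lambda$. The estimates above
give $|\omega_0|\le\delta_\eps/(1+|\lambda|^2)$ with $\delta_\eps\to0$.
Hence, for small $\eps$, the equation
\[
Y(\lambda)=I-\frac1\pi\int_{\mathbb C}
\frac{Y(\lambda')\,\omega_0(\lambda')}{\lambda-\lambda'}\,d^2\lambda'
\]
is solved by iteration. The solution is continuous on $\mathbb P^1$, with
$Y=I+O(\delta_\eps)$, $Y(\infty)=I$ and $\bar\partial Y=-Y\omega$. Its
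determinant is holomorphic, so it equals $1$.

The function $\Psi_\eps=Y\tilde\Psi$ is holomorphic by Weyl's lemma. At
each singular point, its quotient by the local model is single-valued,
holomorphic and bounded, so the quotient extends to that point. At
$\infty$ the quotient has the value $I$. Thus, up to a constant right
factor, $\Psi_\eps$ solves a problem $\RH(\by,\mu)$ for the points and
polar parts in the statement.

The monodromy matrices and frames of $\tilde\Psi$ do not depend on $\eps$
or $s$. So all these problems arise from one of them by dragging the cuts.
We apply Theorem~\ref{thm:main} at one value of $(\eps,s)$, with the
merged points placed outside the discs. By Lemma~\ref{lem:merge}, the
branch so obtained stays holomorphic along the whole family and satisfies
$A=(\partial_\lambda\Psi_\eps)\Psi_\eps^{-1}$. Finally,
$\Psi_\eps\to\Psi^\circ$ locally uniformly away from the poles, and hence
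$A\to A^\circ$.
\end{proof}

The coefficients of $A^\circ$ are contour integrals of $A^\circ$ against
powers of the local coordinates, so they are limits of the same integrals
of $A$. For $r=2$ we conclude that every solution of the systems of
\cite{JM} for $\mathrm{P_{V}}$, $\mathrm{P_{IV}}$, $\mathrm{P_{III}}$ and
$\mathrm{P_{II}}$ is obtained from the same solution of the nonlinear
Schr\"odinger hierarchy that gave $\mathrm{P_{VI}}$.

\end{document}
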